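\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Honda's circle bundles are not semi--fillable]
{A short proof that Honda's tight contact circle bundles are not
semi--fillable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K33; Secondary 57R17}
\keywords{Tight, semi--fillable, circle bundle, symplectic two--handle}

\begin{abstract}
We give a short proof of the theorem of Lisca and Stipsicz that Honda's
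virtually overtwisted tight contact structures on circle bundles over surfaces
have no symplectic semi--fillings. Two--handles turn a hypothetical
semi--filling into one of the three--sphere, so its intersection form is
negative definite. A cup product shows that the circle bundle bounds no such
four--manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All three--manifolds in this paper are oriented, and a \emph{contact structure}
is a plane field $\xi=\ker\al$ with $\al\wedge d\al>0$. It is \emph{tight} if no
embedded disk is tangent to $\xi$ along its boundary. For background we refer
to~\cite{Ge}.

By a \emph{semi--filling} we mean a compact, connected symplectic four--manifold
$(W,\om)$, oriented by $\om\wedge\om$, together with a contact structure $\xi$
on $\del W$ such that $\om|_\xi$ is nowhere zero. The boundary may be
disconnected, and each of its components is said to be \emph{symplectically
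semi--fillable}. Eliashberg and Gromov showed that semi--fillability implies
tightness~\cite{El1,Gr}, and Etnyre and Honda gave the first counterexamples to
the converse~\cite{EH}.

Let $Y_{g,n}$ be the oriented circle bundle of Euler number $n$ over the closed,
oriented surface $\Si_g$ of genus $g\geq 1$. For $n\geq 2g$, Honda~\cite{H2}
found tight, virtually overtwisted contact structures $\xi_0$ and $\xi_1$ on
$Y_{g,n}$ (see Definition~\ref{d:contact}) and conjectured that they are not
semi--fillable. Lisca and Stipsicz proved this in~\cite{LS1} when
$d(d+1)\leq 2g\leq n\leq (d+1)^2+3$ for some positive integer $d$, and
in~\cite{LS2} in general. We give a new proof of the general statement.

\begin{thm}\label{t:main}
For all $g\geq 1$ and $n\geq 2g$, neither $(Y_{g,n},\xi_0)$ nor
$(Y_{g,n},\xi_1)$ is symplectically semi--fillable.
\end{thm}

Both proofs of Lisca and Stipsicz determine the $Spin^c$ structures of the
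$\xi_i$ and use the corresponding Seiberg--Witten moduli spaces together with
the monopole invariants of fillings. The first concludes with a lattice argument
and Donaldson's theorem, the second with a surgery computation of the invariant
$d_3$ and a formula for an $\eta$--invariant. Later work offers other routes.
One can identify the $\xi_i$ with $S^1$--invariant structures and apply the
theory of punctured holomorphic curves in spinal open books of Lisi, Van
Horn-Morris and Wendl~\cite{LVW}. One can also present them as positive contact
surgeries on a knot in $\#^{2g}S^1\x S^2$ (see~\cite{LS2,Co}) and combine a
theorem of Mark and Tosun~\cite[Theorem~1.1]{MT} with the classification of the
fillings of that manifold.

The proof below needs no gauge theory, surgery diagrams or homotopy invariants
of plane fields, and it looks at $\xi_i$ only inside one solid torus. Beyond the
convex surface theory which enters the definition of $\xi_i$, its one deep
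ingredient is the classical theorem on fillings of $S^3$ (Theorem~\ref{t:s3}).

We first attach $2g+1$ symplectic two--handles to a semi--filling $W$ of
$(Y_{g,n},\xi_i)$, turning $Y_{g,n}$ into $S^3$. It follows that $\del W$ is
connected and that $W$ is negative definite. This step adapts the method used by
Conway, Etnyre and Tosun~\cite[Theorem~1.13]{CET} and by Mark and
Tosun~\cite[Corollary~2.5]{MT} for surgeries on knots in $S^3$. The handles are
those of Gay~\cite{Ga} and Wendl~\cite{We}, and we construct them from scratch.

Then, as in~\cite{LS1}, we close up $W$ to a negative definite manifold. We do
so with the disk bundle, and the contradiction comes from the familiar fact that
a product of two degree one classes has square zero.

In Section~\ref{s:definition} we recall the structures $\xi_i$ and find a
standard solid torus in each of them. Section~\ref{s:handles} constructs the
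handles, and Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main}.

\section{The contact structures}\label{s:definition}

\subsection*{Definition of $\xi_0$ and $\xi_1$}

We follow~\cite[\S5]{H2} and~\cite[\S2]{LS1}. The bundle $Y_{g,2g-2}$ of
oriented lines tangent to $\Si_g$ has a canonical contact structure $\zeta$. Its
fibers are Legendrian, with contact framing $-1$ relative to the fibration. Let
$U\cong S^1\x D^2$ be a standard neighborhood of a fiber, and let
$m,f\in H_1(\del U)$ be the classes of the meridian and of the fiber. The torus
$\del U$ is convex, with two dividing curves of class $f-m$.

Put $p=n-2g+1\geq 1$. Removing $U$ and gluing it back by
\[
m\mapsto -m+(p+1)f,\qquad f\mapsto -f
\]
produces $Y_{g,n}$. This map sends $m+pf$ to $f-m$. So, to extend $\zeta$, we
need a contact structure on $U$ having convex boundary with two dividing curves
of class $m+pf$. With respect to the longitude $f+m$ their slope is
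$-\frac p{p-1}$.

Giroux's Flexibility Theorem~\cite{Gi} (see also~\cite[\S3.1]{H1}) says that any
foliation divided by the dividing set of a convex surface becomes its
characteristic foliation after an isotopy inside an arbitrarily small
neighborhood. We may therefore take the foliation on $\del U$ to be the standard
one, $\F$, which has two circles of singular points and is ruled by meridians.
The following is a special case of Honda's classification on solid tori.

\begin{thm}[{\cite[Theorem~2.3 and \S4]{H1}}]\label{t:solid}
Consider the cooriented tight contact structures on $U$ inducing $\F$, up to
isotopy fixing $\del U$. If $p=1$ there is one. If $p>1$ there are two, and
their relative Euler numbers on a meridian disk, that is, the rotation numbers
of a ruling curve, are $p-1$ and $-(p-1)$.
\end{thm}

\begin{defn}\label{d:contact}
Call these structures $\eta_0$ and $\eta_1$, with $\eta_0=\eta_1$ if $p=1$. The
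contact structure $\xi_i$ on $Y_{g,n}$ equals $\eta_i$ on $U$ and $\zeta$ on its
complement.
\end{defn}

\subsection*{Tubes}

On $S^1\x\C$ use coordinates $(\theta,\sqrt s\,e^{i\phi})$, and set
\[
\al_0=d\theta+s\,d\phi,\qquad N_R=\{s\leq R\}.
\]
The structure $\ker\al_0$ is tight, being covered by the standard one on $\R^3$.
We write $\ell$ and $m$ for the classes of the $\theta$--circle and the
$\phi$--circle on $\del N_R$. A \emph{tube} in a contact three--manifold is a
contact embedding of some $(N_R,\ker\al_0)$, coorientations being ignored. Every
link is isotopic to a transverse link, whose components are then the cores of
disjoint tubes with $R$ small~\cite[\S\S2.5, 3.3]{Ge}.

\begin{lem}\label{l:tube}
For $i=0,1$ there is a tube $N_R\subset(U,\eta_i)$ with $R>\frac12$, whose
boundary is parallel to $\del U$, and for which $\ell-2m=f$.
\end{lem}

\begin{proof}
Let $R_0=\frac p{2p-1}>\frac12$ and $x=(2p-1)\theta+p\phi$. For small
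$\epsilon>0$ consider the torus $s=R_0+\epsilon\sin x$. On it,
\[
\al_0=\tfrac1{2p-1}\,dx+\epsilon\sin x\,d\phi .
\]
Its characteristic foliation is nonsingular and has exactly two closed leaves,
$x=0$ and $x=\pi$, both hyperbolic. So the torus is convex, with two dividing
curves of class $p\ell-(2p-1)m$. If we put $f=\ell-2m$, this class is $m+pf$.
After a small isotopy given by the Flexibility Theorem, the solid torus it
bounds is identified with $U$, has boundary foliation $\F$, and still contains
$N_R$ for some $R>\frac12$. It is tight, so Theorem~\ref{t:solid} gives the
lemma for one value of $i$.

There is a translation of the torus $\del U$ which exchanges the two singular
circles of $\F$. It preserves $\F$, reverses its orientation, and extends to a
rotation of $U$. Applying this rotation and reversing the coorientation, we get
a tight structure inducing $\F$ with the opposite relative Euler number. This is
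$\eta_{1-i}$, and it contains the rotated tube.
\end{proof}

\section{Symplectic two--handles}\label{s:handles}

The result of this section is due to Gay~\cite{Ga} for strongly convex
boundaries, and to Wendl~\cite{We} in general. We give a direct proof, using a
standard collar deformation (compare~\cite{El3,NW}) and a symplectic
cut~\cite{Le} written in coordinates.

\begin{lem}\label{l:handle}
Let $(W,\om)$ be a semi--filling, $N_R\subset\del W$ a tube, and $k>1/R$ an
integer. Attach a two--handle to $W$ along the core of $N_R$ with framing
$\ell-km$. The resulting manifold $W'$ has the structure of a semi--filling,
with the contact structure unchanged outside $N_R$.
\end{lem}

\begin{proof}
Put $M=\del W$ and $\sigma=\om|_{TM}$, and choose a contact form $\al$ on $M$
with $\al\wedge\sigma>0$. The map $(\theta,\phi)\mapsto(-\theta,-\phi)$ changes
the sign of $\al_0$ and preserves all framings, so we may assume $\al=\al_0$ on
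$N_R$.

\smallskip\noindent\emph{Step 1: the collar.}
Since $H^2(N_R;\R)=0$, there is a one--form $\beta$ on $M$ with
$\sigma+d\beta=0$ on $N_R$. Fix a smooth function $\chi$ equal to $0$ on $[0,1]$
and to $1$ on $[2,3]$. On $[0,3T]\x M$ consider the closed form
\[
\Omega=\sigma+d\bigl(t\al+\chi(t/T)\beta\bigr)=dt\wedge\al_t+\sigma_t,
\]
where $\al_t=\al+T^{-1}\chi'(t/T)\beta$ and
$\sigma_t=\sigma+t\,d\al+\chi(t/T)\,d\beta$. For $t\leq T$ we have
$\al_t\wedge\sigma_t=\al\wedge\sigma+t\,\al\wedge d\al>0$. For $t\geq T$, the
forms $\al_t$ and $\sigma_t/t$ tend uniformly to $\al$ and $d\al$ as
$T\to\infty$. Hence, for large $T$, $\Omega$ is symplectic and
$\al\wedge\sigma_{3T}>0$.

As $\sigma_0=\sigma$, the neighborhood theorem for hypersurfaces lets us glue
this cylinder to $W$. After dividing $t$ and the symplectic form by $3T$, we may
assume that $W$ has a collar $(\frac23,1]\x M$ with
\[
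\om=d(t\al_0)\quad\text{on }(\tfrac23,1]\x N_R .
\]

\smallskip\noindent\emph{Step 2: the handle.}
On this part of the collar put $H=t(1-ks)$ and $\psi=\phi+k\theta$, so that
$t\al_0=H\,d\theta+ts\,d\psi$. The set $\{H\geq\frac34\}$ is a compact
half--tubular neighborhood of the core of $\{1\}\x N_R$. It meets $M$ in
$N_{s_0}$, where $s_0=\frac1{4k}<R$. Remove $\{H>\frac34\}$ from $W$, and
collapse to a point each orbit of $\del_\theta-k\del_\phi$ in $\{H=\frac34\}$.
Call the result $W'$. Near the collapsed set the functions
\[
z=\sqrt{\tfrac34-H}\;e^{-i\theta},\qquad w=\sqrt{ts}\;e^{i\psi}
\]
serve as coordinates on $W'$, and in them
\[
\om=d\bigl(|z|^2\,d\arg z+|w|^2\,d\arg w\bigr),\qquad
t=\tfrac34-|z|^2+k|w|^2 .
\]
Thus $W'$ is a symplectic manifold with smooth boundary, modeled near $z=0$ on
the domain $k|w|^2-|z|^2\leq\frac14$ in standard $\C^2$.

For small $\delta>0$, the region $|z|\leq\delta$ is a copy of $D^2\x D^2$. Its
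complement is $W$ with the boundary pushed in near the core of $N_R$. The two
are glued along $|z|=\delta$, where the circles $w=\text{const}$ have class
$\ell-km$. So $W'$ is the manifold in the statement.

\smallskip\noindent\emph{Step 3: the contact structure.}
Because $\frac1k<R$, there is a function $u$ on $[s_0,R]$ with $u'>0$ such that
\[
u(s)=\tfrac1k+s-s_0\ \text{ near }s_0,\qquad u(s)=s\ \text{ near }R .
\]
Define $\al'$ on $\del W'$ to be $d\theta+u(s)\,d\phi$ for $s_0<s\leq R$, and
$\al$ outside $N_R$. On the first region $\om$ restricts to $ds\wedge d\phi$, so
\[
\al'\wedge d\al'=u'\,d\theta\wedge ds\wedge d\phi>0,\qquad
\al'\wedge\om=d\theta\wedge ds\wedge d\phi>0 .
\]
Near the remaining circle $z=0$, the pair $(z,\psi)$ gives coordinates on
$\del W'$, and $|z|^2=k(s-s_0)$. There
\[
\al'=(1-ku)\,d\theta+u\,d\psi=|z|^2\,d\arg z+\tfrac1k\bigl(1+|z|^2\bigr)d\psi .
\]
This extends smoothly as a contact form across $z=0$. Finally, $u'=1$ near
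$s_0$, so $d\al'$ equals the restriction of $\om$ near this circle, and
$\al'\wedge\om>0$ there too.
\end{proof}

\section{Definite four--manifolds and the proof of Theorem~\ref{t:main}}
\label{s:proof}

From now on, homology and cohomology have real coefficients. We call a compact,
oriented four--manifold $W$ \emph{negative definite} if $c\cdot c<0$ for every
nonzero $c\in H_2(W)$.

\begin{thm}[Gromov, Eliashberg, McDuff \cite{Gr,El1,Mc1,Mc2}]\label{t:s3}
If one boundary component of a semi--filling $W$ is diffeomorphic to $S^3$, then
$\del W$ is connected and $W$ is negative definite.
\end{thm}

In fact $W$ is a blow--up of the four--ball. The contact structure on the sphere
is automatically tight, hence standard~\cite{El2}, so the formulation above can
also be found in~\cite[Theorem~4.1]{Et}, as the case of the open book whose page
is a disk.

\begin{prop}\label{p:filling}
Let $n\geq 2g$, and let $W$ be a semi--filling having $(Y_{g,n},\xi_i)$ as a
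boundary component. Then $\del W=Y_{g,n}$ and $W$ is negative definite.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:handle} with $k=2$ to the tube of Lemma~\ref{l:tube}. This
attaches a two--handle along the core of $U$ with framing $f$. The complement of
$U$ in $Y_{g,n}$ is $S\x S^1$, where $S$ is $\Si_g$ minus a disk and $f$ is the
class of the circle factor. So the surgery replaces $Y_{g,n}$ by
\[
(S\x S^1)\cup(\del S\x D^2)=\del(S\x D^2).
\]
Now $S\x D^2$ is a four--ball with $2g$ one--handles. Choose a $2g$--component
link in its boundary whose $j$-th component runs once over the $j$-th
one--handle and misses the others. Surgery on this link with any integer
framings gives $S^3$, because the corresponding two--handles cancel the
one--handles. Make the link transverse, take disjoint tubes around its
components, and apply Lemma~\ref{l:handle} to each with $k$ large.

We obtain a semi--filling $\widehat W$ with boundary
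$S^3\sqcup(\del W\setminus Y_{g,n})$. By Theorem~\ref{t:s3}, $\del W=Y_{g,n}$
and $\widehat W$ is negative definite. Only two--handles were attached, so
$H_3(\widehat W,W)=0$. Hence $H_2(W)$ injects into $H_2(\widehat W)$, and $W$ is
negative definite.
\end{proof}

The rest of the argument is algebraic topology.

\begin{prop}\label{p:nonexist}
If $g\geq1$ and $n\geq1$, then $Y_{g,n}$ is not the oriented boundary of a
negative definite four--manifold.
\end{prop}

\begin{proof}
Write $Y=Y_{g,n}$, and suppose that $Y=\del W$ with $W$ negative definite.
Classes coming from the boundary have square zero, so $H_2(Y)\to H_2(W)$
vanishes. By Poincar\'e duality $H^1(Y)\to H^2(W,Y)$ vanishes, and therefore
\begin{equation}\label{e:onto}
H^1(W)\to H^1(Y)\quad\text{is onto.}
\end{equation}
Let $D$ be the disk bundle over $\Si_g$ with boundary $Y$, and form the closed
manifold $X=W\cup_Y(-D)$. The Mayer--Vietoris sequence and~\eqref{e:onto} show
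that both maps
\[
H^1(X)\to H^1(D)=H^1(\Si_g),\qquad H_2(W)\oplus H_2(D)\to H_2(X)
\]
are onto. The images of $H_2(W)$ and $H_2(D)$ are orthogonal, and the latter is
spanned by the zero section $\Si_g$, which has square $-n$ in $X$. Hence $X$ is
negative definite.

On the other hand, since $g\geq1$, the first surjection provides
$a,b\in H^1(X)$ with $\langle a\cup b,[\Si_g]\rangle=1$. Then $a\cup b$ is a
nonzero class in $H^2(X)$, and $(a\cup b)^2=-a^2\cup b^2=0$. This is impossible
in a closed, negative definite manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:filling}, a semi--filling would be a negative definite
manifold with boundary $Y_{g,n}$. Proposition~\ref{p:nonexist} excludes this.
\end{proof}

\begin{rem}
The conclusion of~\cite[Proposition~4.2]{LS1}, obtained there from the
Seiberg--Witten equations, is equivalent to that of
Proposition~\ref{p:filling}. So Proposition~\ref{p:nonexist} can also replace
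the appeal to Donaldson's theorem in~\cite{LS1}, and doing so removes the
numerical restrictions of that paper.
\end{rem}

\end{document}
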